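\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand*{\TT}{\mathcal{T}}
\newcommand*{\UU}{\mathcal{U}}
\newcommand*{\FF}{\mathcal{F}}
\newcommand*{\KK}{\mathcal{K}}
\newcommand*{\JJ}{\mathcal{J}}
\newcommand*{\MM}{\mathcal{M}}
\newcommand*{\dd}{\mathbf{d}}
\newcommand*{\rr}{\mathbf{r}}
\newcommand*{\dn}{{\downarrow}}
\newcommand*{\cl}{\overline}

\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Tight Groupoids Without Shrinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the shrinking and roundness hypotheses from the Bice--Starling tight groupoid construction and determine exactly which Hausdorff \'etale groupoids it then produces. These include all regular \'etale groupoids, and the regular ones coming from countable semigroups are precisely the Polish \'etale groupoids. The representation by \'etale pseudobases extends too, with completeness in place of compactness.
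\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

The tight groupoid that Exel attaches to an inverse semigroup in \cite{Exel} is always ample. Bice and Starling went beyond the ample case in \cite{BS} by giving the semigroup $S$ a second order $\prec$, which stands for compact containment. Their main theorem assumes that $S$ is \emph{pseudobasic}, meaning that $S\setminus\{0\}$ is round and satisfies an interpolation axiom called \eqref{Shrinking}. It concludes that the tight subsets of $S$ form a locally compact Hausdorff \'etale groupoid. Conversely, they recover any such groupoid from any of its \'etale pseudobases.

In answer to a question of Exel, they also showed that local compactness can fail without \eqref{Shrinking}. The result can nevertheless be a very natural groupoid. For instance, the polycyclic monoid on infinitely many generators, with its strict order, gives the groupoid of the shift on $\mathbb{N}^\mathbb{N}$ (Example \ref{Shift}). Our goal is to find out how far the construction reaches once the hypotheses are dropped.

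\subsection*{Outline}

We give up compactness and keep only the idea that
\[p\prec q\qquad\text{represents}\qquad\cl{p}\subseteq q.\]
Whenever $S\setminus\{0\}$ is round, the points and products of our groupoid $\TT(S)$ are those of \cite{BS}. The topology has to be defined more locally (see Example \ref{NotEtale}), but it is unchanged for pseudobasic $S$. Throughout, regular and semiregular spaces are Hausdorff.

\begin{main}
Let $S$ range over ordered inverse semigroups with zero.
\begin{enumerate}
\item $\TT(S)$ is always a Hausdorff \'etale groupoid.
\item An \'etale groupoid is isomorphic to some $\TT(S)$ if and only if its topology is a patching of a sober \'etale topology. One can always take $S\setminus\{0\}$ round. In particular, every regular \'etale groupoid is a tight groupoid.
\item Every complete \'etale representation of $S$ is isomorphic to the canonical one on $\TT(S)$. One exists whenever $S\setminus\{0\}$ is countable and round and \eqref{Lifting} holds.
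\item Every second countable regular \'etale groupoid has a separative complete \'etale basis, and is thus the tight groupoid of one of its own bases. The basis can be taken countable if and only if the groupoid is Polish.
\end{enumerate}
\end{main}

Patchings (Definition \ref{Patching}) generalise patch topologies. Completeness (Definition \ref{CompleteDef}) is a Cauchy condition that is automatic for compact containment. The condition \eqref{Lifting} follows from an assumption already made for the duality in \cite[\S3.4]{BS}.

In \S\ref{Preliminaries} we set up a compact space which replaces the selection principle of \cite{BS}. The topological theory is developed in \S\ref{Pseudobases}, where we also recover the locally compact case (Proposition \ref{LC}). Products are added in \S\ref{InverseSemigroups}. There (1) is Theorem \ref{Etale}, (3) is Corollary \ref{Duality}, (2) is Theorem \ref{Range} with Proposition \ref{Rounding}, and (4) is Theorem \ref{Bases}.

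The remaining restrictions are needed. `Regular' cannot be weakened to `Hausdorff' in (2), by Remark \ref{Bing}. Existence in (3) fails at cardinality $\aleph_1$, by Example \ref{Collapse}, and (4) fails at weight $\aleph_1$, by Example \ref{Sigma}.

\subsection*{Background}

The closest earlier work is \cite{BS} and its sequel \cite{BSLocal}. The sequel weakens the Hausdorff condition, but it retains \eqref{Shrinking} and local compactness. The tight constructions compare as follows.

\medskip
\begin{center}
\begin{tabular}{lll}
& Abstract structure & \'Etale groupoids\\ \hline
\cite{Exel} & inverse semigroups & ample\\
\cite{BS} & pseudobasic inverse semigroups & locally compact Hausdorff\\
\cite{BSLocal} & local bi-pseudobasic groupoids & locally compact locally Hausdorff\\
here & ordered inverse semigroups & patchings of sober ones
\end{tabular}
\end{center}
\medskip

The related finitary dualities in \cite{BSGeneral} and \cite{BK} are also locally compact. General sober \'etale groupoids are dual to spatial pseudogroups (see \cite{Resende} and \cite{LawsonLenz}), but there infinite joins are part of the structure, whereas tightness refers only to finite covers. For spaces, it is known that countable transitive relations without interpolation can encode completeness: their spaces of ideals are the quasi-Polish spaces, by \cite{Overt}. The tight spectrum allows much more than complete spaces, as (4) applies even to $\mathbb{Q}$.

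Several of our tools are borrowed. The space $Y$ below is essentially the tight spectrum of a poset from \cite{BSStone}, and the passage from its points to round sets goes back to de Vries \cite{DeVries}. The coset and translation arguments adapt \cite{LMS} and \cite[\S3]{BS}. Other debts are noted where they arise.

\section{Preliminaries}\label{Preliminaries}

\begin{center}
\textbf{We fix a set $P$ with a preorder $\leq$ and a relation $\prec$ such that}
\end{center}
\[\tag{Left Auxiliary}\label{Aux}p\prec q\leq r\qquad\Rightarrow\qquad p\prec r\qquad\Rightarrow\qquad p\leq r.\]
Then $\prec$ is transitive, and any transitive relation fits this setting, with its reflexive closure as $\leq$. Following \cite{BS}, put $Q^\prec=\{p:q\prec p\text{ for some }q\in Q\}$, define $Q^\leq$ likewise, and call $Q$ \emph{round} if $Q\subseteq Q^\prec$. We write $D\prec H$ if each $d\in D$ has some $h\in H$ with $d\prec h$. We write $p\perp q$ if $p$ and $q$ have no common $\leq$-lower bound.

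\subsection{Consistent Pairs}

\begin{dfn}
A pair $(F,D)$ of finite subsets of $P$ is \emph{consistent} if some $p\in P$ satisfies $p\leq f$ for all $f\in F$ and $p\perp d$ for all $d\in D$.
\end{dfn}

Let $Y=Y(P)$ consist of those $y\subseteq P$ such that $(F,D)$ is consistent for all finite $F\subseteq y$ and $D\subseteq P\setminus y$. It is closed in $2^P$ and hence compact. It has a basis of clopen sets
\[[F;D]=\{y\in Y:F\subseteq y\text{ and }D\cap y=\emptyset\}.\]
We abbreviate $[\{p\};\emptyset]$ to $[p]$.

\begin{lem}\label{Consistent}
$(F,D)$ is consistent if and only if $[F;D]\neq\emptyset$.
\end{lem}

\begin{proof}
Say $p$ witnesses consistency and $q\in P$. Either $p\perp q$ or $p$ can be lowered to lie below $q$, so $q$ can be consistently added to one side. Thus, for each finite $Q\supseteq F\cup D$, the sets $y$ with $F\subseteq y$, $D\cap y=\emptyset$ and $(Q\cap y,Q\setminus y)$ consistent form a non-empty closed subset of $2^P$. These subsets decrease as $Q$ grows, so their intersection $[F;D]$ is non-empty. The converse holds by definition.
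\end{proof}

\subsection{Dense Families}

\begin{dfn}
A \emph{dense family} in a space $X$ is a family $(\theta_p)_{p\in P}$ of non-empty open sets such that every non-empty open set contains some $\theta_p$, and
\[p\leq q\ \Rightarrow\ \theta_p\subseteq\theta_q,\qquad\qquad p\perp q\ \Rightarrow\ \theta_p\cap\theta_q=\emptyset.\]
\end{dfn}

By Lemma \ref{Consistent}, $([p])_{p\in P}$ is a dense family in $Y$, as $[p]\subseteq[F;D]$ for any witness $p$ to the consistency of $(F,D)$. For any dense family and any open $V$,
\begin{equation}\label{Below}
V\cap\theta_q\neq\emptyset\qquad\Rightarrow\qquad\theta_r\subseteq V\text{ for some }r\leq q.
\end{equation}
Indeed, take $\theta_p\subseteq V\cap\theta_q$ and let $r$ be a common lower bound of $p$ and $q$.

An \emph{open ultrafilter} is a maximal proper filter $\UU$ of open sets. It contains exactly one of $V$ and $X\setminus\cl{V}$, for each open $V$. Put $y_\UU=\{p:\theta_p\in\UU\}$.

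\begin{lem}\label{Dense}
For any dense family, $(F,D)$ is consistent if and only if
\begin{equation}\label{Cell}
\bigcap_{f\in F}\theta_f\setminus\bigcup_{d\in D}\cl{\theta_d}
\end{equation}
is non-empty. Moreover, $Y=\{y_\UU:\UU\text{ is an open ultrafilter}\}$.
\end{lem}

\begin{proof}
If $p$ witnesses consistency then $\theta_p$ lies in \eqref{Cell}. Conversely, if \eqref{Cell} is non-empty, it contains some $\theta_p$. By \eqref{Below} we can lower $p$ below each $f\in F$ in turn, and then $p\perp d$ because $\theta_p\cap\theta_d=\emptyset$. Finally, $y=y_\UU$ precisely when $\UU$ contains \eqref{Cell} for all $F\subseteq y$ and $D\subseteq P\setminus y$. Such a $\UU$ exists precisely when all these sets are non-empty.
\end{proof}

\section{Pseudobases}\label{Pseudobases}

\subsection{Tight Subsets}

For $T\subseteq P$, a \emph{$T$-pair} is a pair $(F,D)$ of finite sets with $F\subseteq T$ and $D\prec P\setminus T$.

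\begin{dfn}
$T$ is \emph{tight} if it is round and every $T$-pair is consistent. The set of non-empty tight subsets is denoted by $\TT(P)$.
\end{dfn}

For round $P$ this is the definition in \cite[\S2.2]{BS}, since $\leq$-lower bounds can then be lowered to $\prec$-lower bounds. We often use it in the following form.
\[\tag{Prime}\label{Prime}F\subseteq T,\quad[F;D]=\emptyset\quad\text{and}\quad D\prec H\qquad\Rightarrow\qquad H\cap T\neq\emptyset.\]

Define an open set and a compact set in $Y$ by
\[\langle q\rangle=\bigcup_{p\prec q}[p]\qquad\text{and}\qquad K_T=\bigcap_{t\in T}[t]\setminus\bigcup_{q\notin T}\langle q\rangle.\]
So $K_T$ is the directed intersection of the sets $[F;D]$ over all $T$-pairs. By compactness, a round $T$ is tight if and only if $K_T\neq\emptyset$. Also $y\in K_T$ means $y^\prec\subseteq T\subseteq y$, and we always have $y^\prec\subseteq y$. Thus
\begin{equation}\label{Fibre}
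K_T=\{y\in Y:y^\prec=T\},\qquad\text{for round }T.
\end{equation}
Hence the tight sets are just the round sets of the form $y^\prec$, for $y\in Y$. In particular, they satisfy $T=T^\leq$.

\subsection{The Tight Spectrum}

\begin{dfn}
The \emph{tight spectrum} is $\TT(P)$ with the topology $\tau$ having as a basis the sets
\[U^\sharp=\{T\in\TT(P):K_T\subseteq U\},\qquad U\subseteq Y\text{ open}.\]
\end{dfn}

The open sets we use most are
\begin{gather*}
O_p=\langle p\rangle^\sharp=\{T:p\in T\},\qquad N_p=(Y\setminus[p])^\sharp,\\
W_{F,D}=\bigcap_{f\in F}O_f\cap\bigcap_{d\in D}N_d.
\end{gather*}
If $T\in U^\sharp$ then compactness gives a $T$-pair with $[F;D]\subseteq U$, and so
\[T\in W_{F,D}\subseteq[F;D]^\sharp\subseteq U^\sharp.\]
Thus the sets $W_{F,D}$ coming from $T$-pairs form a neighbourhood base at $T$. Note that $O_p\cap N_p=\emptyset$, while $N_p\cup O_q=\TT(P)$ if $p\prec q$. This and roundness give
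\begin{equation}\label{Oq}
O_q=\bigcup_{p\prec q}O_p=\bigcup_{p\prec q}\cl{O_p}.
\end{equation}

\begin{rmk}\label{Agreement}
Say $P$ is round. In our notation, the compact cover relation $p\mathrel{\mathsf{C}}Q$ of \cite{BS} says $[p]\subseteq\bigcup_{q\in Q}\langle q\rangle$. So $P$ is \emph{separative} if $[p]\subseteq\langle q\rangle$ implies $p\prec q$, and the axiom we are removing reads
\[\tag{Shrinking}\label{Shrinking}\langle q\rangle=\bigcup_{r\prec q}\langle r\rangle,\qquad\text{for all }q\in P.\]
The topology in \cite{BS} is generated by the sets $O_p$ and $O^p=\{T:p\mathrel{\mathsf{C}}P\setminus T\}$. It contains $\tau$, because $T\in O^d\subseteq N_d$ whenever $d\prec P\setminus T$. Under \eqref{Shrinking} it equals $\tau$. Indeed, if $T\in O^p$ then $p\mathrel{\mathsf{C}}D$ for some finite $D\prec P\setminus T$, and so $T\in W_{\emptyset,D}\subseteq O^p$.
\end{rmk}

\subsection{Patchings}

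\begin{dfn}\label{Patching}
For topologies $\sigma\subseteq\tau$ on a set, $\tau$ is a \emph{patching} of $\sigma$ if
\begin{align}
\tag{Closure}\label{Closure}&x\in U\in\sigma\text{ implies }x\in V\subseteq\cl{V}\subseteq U\text{ for some }V\in\sigma,\\
\tag{Skula}\label{Skula}&\text{every $\tau$-open set is a union of sets }U\setminus V\text{ with }U,V\in\sigma.
\end{align}
Here and below, closures are taken in $\tau$.
\end{dfn}

The second condition says that $\tau$ is contained in the Skula topology of $\sigma$. The patch topology of a locally compact space is a patching. If $\sigma$ is regular then every $\tau\supseteq\sigma$ is a patching, including $\sigma$ itself.

Recall that a topology is \emph{sober} if each completely prime filter of open sets consists of the open neighbourhoods of a unique point.

\begin{prp}\label{Sober}
The topology $\sigma$ on $\TT(P)$ generated by $(O_p)_{p\in P}$ is sober, and $\tau$ is a patching of it. Distinct points of $\TT(P)$ have disjoint closed neighbourhoods.
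\end{prp}

\begin{proof}
\eqref{Closure} follows from \eqref{Oq}. For \eqref{Skula}, take a $T$-pair $(F,D)$ and a finite $H\subseteq P\setminus T$ with $D\prec H$. Then
\begin{equation}\label{LocallyClosed}
T\in\bigcap_{f\in F}O_f\setminus\bigcup_{h\in H}O_h\subseteq W_{F,D}.
\end{equation}

Clearly $\sigma$ is $T_0$. Given a completely prime filter $\FF\subseteq\sigma$, put $T=\{p:O_p\in\FF\}$. This is non-empty as the sets $O_p$ cover $\TT(P)$, and round by \eqref{Oq}. It satisfies \eqref{Prime}, since $[F;D]=\emptyset$ and $D\prec H$ imply $\bigcap_{f\in F}O_f\subseteq\bigcup_{h\in H}O_h$. So $T\in\TT(P)$. A $\sigma$-open set is in $\FF$ exactly when it contains $\bigcap_{f\in F}O_f$ for some finite $F\subseteq T$, i.e.\ when it contains the point $T$.

Given distinct points, label them $T,T'$ so that some $q$ lies in $T\setminus T'$. Take $p'\prec p\prec q$ in $T$. By \eqref{Oq}, $\cl{O_{p'}}$ and $\TT(P)\setminus O_p$ are disjoint closed neighbourhoods of $T$ and $T'$.
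\end{proof}

\begin{rmk}\label{Bing}
So some Hausdorff spaces are not tight spectra, e.g.\ the countable space in \cite{Bing}, where any two non-empty open sets have intersecting closures.
\end{rmk}

The next result can also be deduced from \cite[Theorem 75]{deBrecht}.

\begin{prp}\label{Polish}
If $P$ is countable and $\TT(P)$ is regular then $\TT(P)$ is Polish.
\end{prp}

\begin{proof}
As $X=\TT(P)$ is second countable, it embeds in a compact metric space $Z$. Extend each $O_p$ to an open $O'_p\subseteq Z$ with $O_p'\cap X=O_p$, and put $\rho(z)=\{p:z\in O'_p\}$. Saying that $\rho(z)$ is non-empty, round and satisfies \eqref{Prime} takes countably many implications between open conditions on $z$. So $Z_0=\rho^{-1}(X)$ is $G_\delta$, and $X$ is the set of fixed points of $\rho:Z_0\rightarrow X$. By \eqref{LocallyClosed}, open subsets of $X$ have $F_\sigma$ preimages. Now $Z_0\setminus X$ is the union of the sets $U\cap\rho^{-1}(V\cap X)$, for disjoint $U,V$ from a countable basis of $Z$. It is therefore $F_\sigma$ in $Z_0$, so $X$ is $G_\delta$ in $Z$.
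\end{proof}

\subsection{Complete Pseudobases}

A space is \emph{semiregular} if its regular open sets form a basis. For a family $(\theta_p)_{p\in P}$ of sets, write $T_x=\{p:x\in\theta_p\}$.

\begin{dfn}\label{CompleteDef}
A \emph{complete representation} of $P$ is a dense family $(\theta_p)_{p\in P}$ in a semiregular space $X$ such that
\begin{align}
\tag{Containment}\label{Containment}&p\prec q\text{ implies }\cl{\theta_p}\subseteq\theta_q,\\
\tag{Points}\label{Points}&\text{the sets $T_x$ are non-empty, round and distinct},\\
\tag{Complete}\label{Complete}&\text{$\UU$ converges whenever $y_\UU^\prec$ is non-empty and round},
\end{align}
where $\UU$ ranges over open ultrafilters. If $P$ consists of open sets ordered by inclusion and $\theta_p=p$, we call $(P,\prec)$ a \emph{complete pseudobasis}. If $P$ is also a basis, we call it a \emph{complete basis}.
\end{dfn}

The concrete pseudobases of non-empty sets in Hausdorff spaces from \cite{BS} are complete for compact containment, since an open ultrafilter converges once it contains a set with compact closure.

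Call $P$ \emph{inhabited} if $O_p\neq\emptyset$ for all $p\in P$. This implies that $P$ is round.

\begin{thm}\label{Representation}
$P$ has a complete representation if and only if it is inhabited, in which case $(O_p)_{p\in P}$ is one. For any complete representation on $X$, the map $x\mapsto T_x$ is a homeomorphism onto $\TT(P)$ taking $\theta_p$ to $O_p$.
\end{thm}

\begin{proof}
Say $P$ is inhabited. Each non-empty open $U\subseteq Y$ contains some $[r]$, and then $\emptyset\neq O_r\subseteq U^\sharp$. It follows that $(O_p)$ is a dense family. If $C\subseteq Y$ is clopen and $T\in U^\sharp\setminus C^\sharp$ then $U\setminus C\neq\emptyset$, so $U^\sharp$ meets $(Y\setminus C)^\sharp$. Thus $C^\sharp$ is the complement of the closure of $(Y\setminus C)^\sharp$. These sets are therefore regular open, and $\TT(P)$ is semiregular. Similarly, if $T\in U^\sharp\setminus N_p$ then $U^\sharp$ meets $O_p$, by \eqref{Below}. Thus $N_p=\TT(P)\setminus\cl{O_p}$.

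\eqref{Containment} holds by \eqref{Oq}, and \eqref{Points} is trivial. If $T=y_\UU^\prec$ is non-empty and round then $T\in\TT(P)$ and $y_\UU\in K_T$, by Lemma \ref{Dense} and \eqref{Fibre}. So $\UU$ contains $W_{F,D}$ for every $T$-pair, i.e.\ $\UU\rightarrow T$.

Now take any complete representation. If $\UU\rightarrow x$ then $T_x\subseteq y_\UU^\prec$ by roundness, and $y_\UU^\prec\subseteq T_x$ by \eqref{Containment}. So $T_x\in\TT(P)$. Lemma \ref{Dense}, \eqref{Complete} and \eqref{Points} now show that $x\mapsto T_x$ is a bijection and that
\[y_\UU\in K_{T_x}\qquad\Leftrightarrow\qquad\UU\rightarrow x.\]
The preimages of $O_p$ and $N_p$ are thus $\theta_p$ and $X\setminus\cl{\theta_p}$. So $P$ is inhabited, the map is continuous, and the preimage of $W_{F,D}$ is \eqref{Cell}.

Lastly, let $V\ni x$ be regular open. If \eqref{Cell} met $X\setminus\cl{V}$ for every $T_x$-pair, some $\UU$ would contain all these sets together with $X\setminus\cl{V}$. Then $y_\UU\in K_{T_x}$, so $\UU\rightarrow x$, which is absurd. Thus one of these sets lies in $\cl{V}$, and hence in $V$. So the map is open.
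\end{proof}

\subsection{Existence of Points}

First we locate the theory of \cite{BS} within ours. The `only if' part below is theirs, although the proof is different.

\begin{prp}\label{LC}
A round $P$ satisfies \eqref{Shrinking} if and only if it is inhabited and $\cl{O_p}$ is compact whenever $p\prec q$ for some $q$.
\end{prp}

\begin{proof}
\eqref{Shrinking} says that $y^\prec$ is round for every $y\in Y$. As each $\langle q\rangle$ is non-empty, $P$ is then inhabited. Moreover, each $T$-pair $(F,D)$ has a $T$-pair $(F',D')$ with $F\subseteq F'^\prec$ and $d\mathrel{\mathsf{C}}D'$ for all $d\in D$. Then
\[\cl{W_{F',D'}}\subseteq\bigcap_{f\in F}O_f\setminus\bigcup_{d\in D'}O_d\subseteq W_{F,D},\]
so $\TT(P)$ is regular. If $p\prec q$ then every open ultrafilter containing $O_p$ converges, by \eqref{Complete}. In a regular space, this makes $\cl{O_p}$ compact.

Conversely, say $p\prec q$. By \eqref{Oq} and compactness, $O_p$ is covered by finitely many sets $O_d$ with $d\prec r\prec q$ for some $r$. By Lemma \ref{Dense}, the corresponding sets $[d]\subseteq\langle r\rangle$ cover $[p]$.
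\end{proof}

For countable $P$, the Rasiowa--Sikorski argument supplies points instead.

\begin{prp}\label{Countable}
Every countable round $P$ is inhabited.
\end{prp}

\begin{proof}
By \eqref{Below} and roundness, each closed set $[q]\setminus\bigcup_{r\prec q}\langle r\rangle$ is nowhere dense in $Y$. By the Baire category theorem, each $\langle p\rangle$ contains some $y$ avoiding all of them. Then $y^\prec$ is round and contains $p$.
\end{proof}

\begin{xpl}\label{Collapse}
Here is a variant of the poset collapsing $\omega_1$. Let $\Phi$ consist of $0$ and all $(w,A,B)$, where $w$ is a non-empty finite sequence in $\omega_1$ and $A\subseteq B\subseteq\omega_1$ are finite. Multiply triples by coordinatewise union when one sequence extends the other, and let all other products be $0$. On this semilattice, let $0\prec\varphi$ for all $\varphi$, and
\[(w',A',B')\prec(w,A,B)\quad\Leftrightarrow\quad w\subseteq w',\quad A\subseteq\operatorname{ran}w'\quad\text{and}\quad B\subseteq A'.\]
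This relation is contained in $\leq$. It is preserved by products, by raising the right side and by lowering the left side. Also $\Phi\setminus\{0\}$ is round.

Yet $\TT(\Phi\setminus\{0\})=\emptyset$. For say $T$ is tight, $(w,A,B)\in T$ and $\alpha<\omega_1$. As $\perp$ depends only on the sequences, $[(w,A,B)]=[(w,\{\alpha\},\{\alpha\})]$. As $(w,\{\alpha\},\{\alpha\})\prec(w,\emptyset,\{\alpha\})$, \eqref{Prime} puts $(w,\emptyset,\{\alpha\})$ in $T$. Descending twice in $T$, we reach a sequence with $\alpha$ in its range. But the sequences occurring in $T$ form a chain, so together they have only countably many values.
\end{xpl}

Thus a finite cover can force a choice among infinitely many options two steps later. We will exploit this delay in Theorem \ref{Range}.

\section{Inverse Semigroups}\label{InverseSemigroups}

As in \cite{BS}, an \emph{ordered inverse semigroup} is an inverse semigroup $S$, with its natural order $\leq$ and a relation $\prec$ satisfying \eqref{Aux} and
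\[p\prec q\quad\text{and}\quad p'\prec q'\qquad\Rightarrow\qquad pp'\prec qq'\quad\text{and}\quad p^{-1}\prec q^{-1}.\]

\begin{center}
\textbf{From here on, $S$ is any ordered inverse semigroup with zero,\\ $P=S\setminus\{0\}$ and $\TT(S)=\TT(P)$.}
\end{center}

We set $[0]=O_0=\emptyset$ and $N_0=\TT(S)$. So $[F;D]=\emptyset$ if $0\in F$, while $0\in D$ is ignored. We write $s\prec S$ if $s\prec t$ for some $t\in S$.

\subsection{Translations}

A \emph{coset} is a non-empty $C\subseteq S$ with $C=C^\leq=CC^{-1}C$. We use the following facts from \cite[\S3.1]{LMS} and \cite[\S3.1]{BS}. The cosets form a groupoid with inverse $C^{-1}$, source $\dd(C)=(C^{-1}C)^\leq$ and range $\rr(C)=(CC^{-1})^\leq$. When $\dd(C)=\rr(C')$, the product is
\[C\cdot C'=(CC')^\leq=(cC')^\leq,\qquad\text{for any }c\in C.\]
The units are the cosets containing an idempotent.

\begin{lem}
Every $T\in\TT(S)$ is a coset.
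\end{lem}

\begin{proof}
Given $a,b,c\in T$, take $a'\prec a$, $b'\prec b$ and $c'\prec c$ in $T$. Any $p\leq a',b',c'$ satisfies $p=pp^{-1}p\leq a'b'^{-1}c'$, so $[\{a',b',c'\};\{a'b'^{-1}c'\}]=\emptyset$. As $a'b'^{-1}c'\prec ab^{-1}c$, \eqref{Prime} gives $ab^{-1}c\in T$.
\end{proof}

\begin{lem}\label{Covers}
If $F\neq\emptyset$ and $[F;D]=\emptyset$ then $[sF;sD]=\emptyset$, for all $s\in S$.
\end{lem}

\begin{proof}
Suppose $p$ witnesses the consistency of $(sF,sD)$. Then $p=ss^{-1}p$, so $s^{-1}p$ is a non-zero lower bound of $F$. Hence there are $d\in D$ and $0\neq p'\leq s^{-1}p,d$. As $s^{-1}sp'=p'$, we get $0\neq sp'\leq p,sd$, a contradiction.
\end{proof}

For $s\in S$, let $\Delta_s=\{T\in\TT(S):s^{-1}s\in\rr(T)\}$. If $T\in\Delta_s$ then $s^{-1}sT\subseteq T$. Conversely, if $u=s^{-1}st\in T$ then $s^{-1}s\geq uu^{-1}$. So $\Delta_s=\bigcup_{t\in S}O_{s^{-1}st}$ is $\sigma$-open.

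\begin{prp}\label{Translation}
If $s\prec S$ then $\lambda_s(T)=(sT)^\leq$ defines a homeomorphism $\Delta_s\rightarrow\Delta_{s^{-1}}$, for both $\sigma$ and $\tau$, with inverse $\lambda_{s^{-1}}$.
\end{prp}

\begin{proof}
Fix $u$ with $s\prec u$, take $T\in\Delta_s$ and put $T'=\lambda_s(T)$. As $s^{-1}sT\subseteq T$ and $s^{-1}=s^{-1}su^{-1}$, we have
\begin{equation}\label{Membership}
q\in T'\qquad\Leftrightarrow\qquad s^{-1}q\in T\qquad\Leftrightarrow\qquad u^{-1}q\in T.
\end{equation}
In particular $0\notin T'$. Given $t\in T$, take $t'\prec s^{-1}st$ in $T$. Then $st'\prec us^{-1}st=st$, so $T'$ is round. If $d\prec h\notin T'$ then $s^{-1}d\prec u^{-1}h\notin T$. So each $T'$-pair $(F,D)$ yields a $T$-pair $(s^{-1}F,s^{-1}D)$. Enlarging $F$ to be non-empty, Lemma \ref{Covers} shows that $(F,D)$ is consistent. Thus $T'$ is tight. Clearly $T'\in\Delta_{s^{-1}}$ and $\lambda_{s^{-1}}(T')=(s^{-1}sT)^\leq=T$.

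By \eqref{Membership}, $\lambda_s$ is $\sigma$-continuous. For $\tau$-continuity, it remains to prove
\[T'\in N_p\qquad\Leftrightarrow\qquad T\in N_{s^{-1}p}.\]
If $T'\in N_p$ then $[F\cup\{p\};D]=\emptyset$ for some $T'$-pair. Multiplying by $s^{-1}$, Lemma \ref{Covers} gives $T\in N_{s^{-1}p}$. Conversely, if $T\in N_{s^{-1}p}$ then the same argument for $\lambda_{s^{-1}}$ gives $T'\in N_{ss^{-1}p}$. For $t\in T$, each lower bound of $st$ and $p$ is below $ss^{-1}p$, so $[st]\cap[p]\subseteq[ss^{-1}p]$. As $K_{T'}\subseteq[st]$, we get $T'\in N_p$.
\end{proof}

\subsection{The Tight Groupoid}

A groupoid $G$ with a topology is \emph{\'etale} if its operations are continuous and the source map $\dd:G\rightarrow G$ is a local homeomorphism. A \emph{bisection} is a subset on which $\dd$ and $\rr$ are injective. For $t\in S$, consider
\[\tag{Lifting}\label{Lifting}e\prec t^{-1}t\qquad\Rightarrow\qquad te\prec t.\]
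This holds whenever $t\prec u$ for some $u$, since then $te\prec ut^{-1}t=t$.

\begin{thm}\label{Etale}
$\TT(S)$ is a Hausdorff \'etale groupoid, and it is also \'etale in the sober topology $\sigma$. Each $O_s$ is an open bisection, $O_s^{-1}=O_{s^{-1}}$, and $O_sO_t=O_{st}$ whenever $t$ satisfies \eqref{Lifting}.
\end{thm}

\begin{proof}
Inversion preserves $\leq$ and $\prec$, so it is a homeomorphism of $\TT(S)$ in both topologies and takes $O_s$ to $O_{s^{-1}}$. The sets $O_s$ with $s\prec S$ cover $\TT(S)$. For $T$ in such a set and $T'\in\TT(S)$ with $\dd(T)=\rr(T')$,
\[T\cdot T'=\lambda_s(T')\qquad\text{and}\qquad\dd(T)=\lambda_{s^{-1}}(T).\]
By Proposition \ref{Translation}, $\TT(S)$ is thus a subgroupoid of the cosets which is \'etale in both topologies. It is Hausdorff by Proposition \ref{Sober}.

Any $T\in O_s$ equals $(s\,\dd(T))^\leq$, so $\dd$ is injective on $O_s$. By symmetry, so is $\rr$. Clearly $O_sO_t\subseteq O_{st}$. If $T\in O_{st}$ then $t^{-1}t\in\dd(T)$, so there is $e\prec t^{-1}t$ in $\dd(T)$. By \eqref{Lifting} we can form $T'=\lambda_{te}(\dd(T))\in O_{te}\subseteq O_t$, and $\dd(T')=\dd(T)$. Now $T\cdot T'^{-1}$ contains $stt^{-1}\leq s$, so $T\in O_sO_t$.
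\end{proof}

\begin{xpl}\label{NotEtale}
The theorem fails if we use the sets $O^p$ of Remark \ref{Agreement}. Take $X=\mathbb{N}\cup\{\infty\}$, a copy $X'$ and an infinite set $Z$, all disjoint, and identify sets with their identity maps. Let $S$ be the inverse semigroup generated by the bijection $s:X\rightarrow X'$, the sets $Z$ and $h=\mathbb{N}\cup Z$, and the singletons in $h$. Let $p\prec q$ if $p\leq q$ and either $|p|\leq1$, or $p\in\{s,s^{-1},X,X'\}$, or $(p,q)=(Z,h)$.

The tight set $\{s\}$ is an arrow from $\{X\}$ to $\{X'\}$. As $O^Z=\{T:h\notin T\}$, the only point of $O_X\cap O^Z$ is $\{X\}$. But each $O_p$ or $O^p$ containing $\{X'\}$ also contains $\{\{s(n)\}\}^\leq$ for all large $n$. So an arrow joins an isolated unit to a non-isolated one, which is impossible in an \'etale groupoid.
\end{xpl}

A \emph{complete \'etale representation} of $S$ is a homomorphism $\theta$ into the open bisections of an \'etale groupoid, with $\theta_0=\emptyset$, which restricts to a complete representation of $P$. When $\theta$ is an inclusion, we speak of a \emph{complete \'etale (pseudo)basis}. The next lemma is implicit in \cite[\S3.3--3.4]{BS}.

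\begin{lem}\label{Functor}
Say $\theta$ is a homomorphism from $S$ to the bisections of a groupoid $G$. If $x\mapsto T_x$ is a bijection onto $\TT(S)$ and $\theta_0=\emptyset$, then it is a groupoid isomorphism.
\end{lem}

\begin{proof}
We have $T_{x^{-1}}=T_x^{-1}$, and $T_xT_z\subseteq T_{xz}$ for composable $x,z$. If $s\in T_x$ and $u\in T_{xz}$ then $u\geq s(s^{-1}u)\in T_xT_z$, so $T_{xz}=(T_xT_z)^\leq$. In particular, sources and ranges are preserved. By injectivity, composability is also reflected.
\end{proof}

Together with Theorems \ref{Representation} and \ref{Etale} and Proposition \ref{Countable}, this gives the following.

\begin{cor}\label{Duality}
For any complete \'etale representation $\theta$ of $S$ on $G$, the map $x\mapsto T_x$ is an isomorphism of topological groupoids $G\rightarrow\TT(S)$ taking $\theta_s$ to $O_s$. If \eqref{Lifting} holds throughout $S$, such a representation exists precisely when $P$ is inhabited. In particular, it exists when $P$ is countable and round.\qed
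\end{cor}

Calling $S$ \emph{spatial} if $s\mapsto O_s$ is an injective homomorphism, we obtain a duality
\begin{gather*}
\text{spatial ordered inverse semigroups}\\
\updownarrow\\
\text{complete \'etale pseudobases of semiregular \'etale groupoids}.
\end{gather*}
As with frames, spatiality refers to points, and we do not claim a finitary test for it.

\begin{xpl}\label{Shift}
In the Deaconu--Renault groupoid of the shift on $\mathbb{N}^\mathbb{N}$, let $S$ consist of $\emptyset$ and the basic bisections $\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in\mathbb{N}^\mathbb{N}\}$, for finite words $\alpha,\beta$. This is the polycyclic monoid. Let $\prec$ be strict inclusion, together with $\emptyset\prec\emptyset$. It preserves products, because lengthening two words increases their maximum length. Every strictly decreasing sequence in $P$ is a neighbourhood base at a point, so $S$ is a complete \'etale basis. Thus $\TT(S)$ is the shift groupoid.
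\end{xpl}

\subsection{The Range of the Construction}

Closed containment of bisections need not respect products, so we strengthen it. For an open bisection $k$ of a Hausdorff \'etale groupoid, define
\[b\lhd k\qquad\Leftrightarrow\qquad b\subseteq k,\quad\cl{\rr(b)}\subseteq\rr(k)\quad\text{and}\quad\cl{\dd(b)}\subseteq\dd(k).\]

\begin{lem}\label{Triangle}
Say $b\lhd k$ and $k'$ is an open bisection.
\begin{enumerate}
\item $\cl{b}\subseteq k$. Moreover, if $c\subseteq b$ and $\cl{c}\subseteq k'$ then $c\lhd k'$.
\item If $b'\lhd k'$ then $bb'\lhd kk'$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\rr|_k$ is a homeomorphism onto $\rr(k)$, any net in $b$ whose ranges converge must itself converge to a point of $k$. The same holds for sources. Since limits are unique, (1) follows. For (2), say $\rr(g_ih_i)\rightarrow x$ with $g_i\in b$ and $h_i\in b'$. Then $g_i\rightarrow g\in k$, so $\rr(h_i)\rightarrow\dd(g)$ and $h_i\rightarrow h\in k'$. Thus $x=\rr(gh)\in\rr(kk')$. Sources are handled symmetrically.
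\end{proof}

\begin{thm}\label{Range}
An \'etale groupoid $(G,\tau)$ is isomorphic to some $\TT(S)$ if and only if $\tau$ is a patching of a sober topology $\sigma$ in which $G$ is also \'etale. If $G$ is regular, this always holds and $P$ can be taken inhabited.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{Sober} and Theorem \ref{Etale}. Conversely, take such a $\sigma$, with $\sigma=\tau$ in the regular case. By \eqref{Closure}, $G$ is Hausdorff. For any $\sigma$-open bisection $j$,
\begin{equation}\label{Small}
x\in j\qquad\Rightarrow\qquad x\in u\lhd j\text{ for some }u\in\sigma.
\end{equation}
Indeed, take $u=vjw$, where $v\ni\rr(x)$ and $w\ni\dd(x)$ are $\sigma$-open, $\cl{v}\subseteq\rr(j)$ and $\cl{w}\subseteq\dd(j)$.

\emph{The semigroup.} A \emph{sieve} is a non-empty family of $\sigma$-open sets which is closed under $\sigma$-open subsets and whose union is a bisection. Under elementwise products, the sieves form an inverse semigroup whose natural order is inclusion. This is the Schein completion of the $\sigma$-open bisections, see \cite[\S1.4]{Lawson}. Let $S$ consist of all triples
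\[s=(b_s,\KK_s,\JJ_s),\]
where $b_s$ is a bisection and $\JJ_s\subseteq\KK_s$ are sieves with a common union $\theta_s\subseteq b_s$. In the regular case, we also require $b_s=\theta_s$. Then $S$ is an inverse semigroup under coordinatewise products, ordered by coordinatewise inclusion, and $\theta$ is a homomorphism. Also $s=0$ precisely when $b_s=\emptyset$. Define
\[s\prec t\qquad\Leftrightarrow\qquad\KK_s\subseteq\JJ_t\quad\text{and}\quad b_s\lhd k\text{ for some }k\in\KK_t.\]
By Lemma \ref{Triangle}, $S$ is an ordered inverse semigroup, and $s\prec t$ implies $\cl{b_s}\subseteq\theta_t$. For a bisection $b$, let $\dn b$ be the sieve of all its $\sigma$-open subsets, and put $\widehat{b}=(b,\dn b,\dn b)$.

Coordinatewise intersections are meets in $S$. So $(b_s)_{s\in P}$ is a dense family in $G$, for $\tau$ in the regular case and for the discrete topology otherwise. Either way, Lemma \ref{Dense} gives
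\begin{equation}\label{Sandwich}
\bigcap_{f\in F}b_f\subseteq\bigcup_{d\in D}b_d\quad\Rightarrow\quad[F;D]=\emptyset\quad\Rightarrow\quad\bigcap_{f\in F}b_f\subseteq\bigcup_{d\in D}\cl{b_d}.
\end{equation}

\emph{The points.} If $x\in\theta_s$ then $x\in j\in\JJ_s$ for some $j$, and \eqref{Small} gives $\widehat{u}\in T_x$ with $\widehat{u}\prec s$. So $T_x$ is round, and it is tight by \eqref{Sandwich}. As the $\sigma$-open bisections form a basis of the $T_0$ topology $\sigma$, the map $x\mapsto T_x$ is an injection into $\TT(S)$.

For surjectivity, take $T\in\TT(S)$. We claim the following.
\begin{quote}
If $F\subseteq T$ is finite and non-empty and $\mathcal{V}\subseteq\sigma$ covers $\bigcap_{f\in F}\theta_f$, then $b_t\subseteq V$ for some $t\in T$ and $V\in\mathcal{V}$.
\end{quote}
For each $f\in F$, choose $f'\prec f$ in $T$ and $k_f\in\KK_f$ with $b_{f'}\lhd k_f$. Put $c=\bigcap b_{f'}$ and $k=\bigcap k_f$, so $c\lhd k$ by Lemma \ref{Triangle}. Note $c\neq\emptyset$, by \eqref{Sandwich}. Let $\JJ$ consist of the $\sigma$-open subsets of $k$ that lie in some member of $\mathcal{V}$. Then $\bigcup\JJ=k$, and we have elements of $S$
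\[s'=(c,\JJ\cap\dn c,\JJ\cap\dn c)\ \prec\ s=(k,\dn k,\JJ).\]
By \eqref{Sandwich}, $\bigcap[f']\subseteq[s']$, so $s\in T$ by \eqref{Prime}. Take $t\prec t'\prec s$ in $T$. Then $b_t$ lies in a member of $\KK_{t'}\subseteq\JJ$, proving the claim.

By the claim, $\FF=\{V\in\sigma:b_t\subseteq V\text{ for some }t\in T\}$ is a completely prime filter. So it consists of the $\sigma$-open neighbourhoods of some $x$. By roundness, $\theta_t\in\FF$ for all $t\in T$, so $T\subseteq T_x$. Conversely, given $s\in T_x$, take $\sigma$-open $u\ni x$ with $\widehat{u}\prec s$. As $u\in\FF$, some $t\in T$ satisfies $t\leq\widehat{u}\leq s$. Thus $T=T_x$. By Lemma \ref{Functor}, $x\mapsto T_x$ is a groupoid isomorphism.

\emph{The topology.} The sets $O_s$ pull back to a basis of $\sigma$. We claim that
\[T_x\in N_p\qquad\Leftrightarrow\qquad x\notin\cl{b_p}.\]
If $[F\cup\{p\};D]=\emptyset$ for some $T_x$-pair then, by \eqref{Sandwich}, $b_p$ misses the neighbourhood $\bigcap\theta_f\setminus\bigcup\cl{b_d}$ of $x$. Conversely, say $x\notin\cl{b_p}$. By \eqref{Skula}, $x\in j\setminus V\subseteq G\setminus\cl{b_p}$ for some $j,V\in\sigma$, and we may take $j$ to be a bisection. Take $u$ as in \eqref{Small} and put $c=u\cap b_p$. Then $\cl{c}\subseteq j\cap V$, so $\widehat{c}\prec\widehat{j\cap V}\notin T_x$, by Lemma \ref{Triangle}. Thus $K_{T_x}\subseteq[\widehat{u}]\setminus[\widehat{c}]$, which misses $[p]$ by \eqref{Sandwich}. This proves the claim.

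So the topology pulled back from $\TT(S)$ lies between $\sigma$ and $\tau$. This settles the regular case, where also $\theta_p\neq\emptyset$ for all $p\in P$. In the general case, every bisection is some $b_s$. Hence the pulled back topology contains $j\setminus\cl{j\setminus W}=j\cap W$, for each $W\in\tau$ and each $\sigma$-open bisection $j$. It is therefore $\tau$.
\end{proof}

Insisting on roundness, as in \cite{BS}, does not reduce the range.

\begin{prp}\label{Rounding}
For every $S$ there is an ordered inverse semigroup $S'$ with zero such that $S'\setminus\{0\}$ is round and $\TT(S')\cong\TT(S)$.
\end{prp}

\begin{proof}
Adjoin an identity $1$ to the semilattice $\Phi$ of Example \ref{Collapse}, with $\varphi\prec1$ for all $\varphi\in\Phi$ but $1\not\prec1$. Let $S'$ be $S\times(\Phi\cup\{1\})$, with all pairs having a zero coordinate identified to $0$. Let $0$ be $\prec$-below everything and, for non-zero pairs, let
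\[(s,\varphi)\prec(t,\psi)\quad\Leftrightarrow\quad(s\prec t\text{ and }\psi=1)\quad\text{or}\quad(s\leq t\text{ and }\varphi\prec\psi).\]
This preserves products, because $\prec$ on $\Phi$ is preserved by products and by lowering the left side. The other axioms and roundness are immediate.

Put $Y_\Phi=Y(\Phi\setminus\{0\})$ and $[1]=Y_\Phi$, and note $\emptyset\in Y_\Phi$. The rectangles $[s]\times[\varphi]$ form a dense family of clopen sets in the compact space $Y\times Y_\Phi$. By Lemma \ref{Dense}, $Y(S'\setminus\{0\})$ thus consists of the sets $y'=y\times(z\cup\{1\})$ with $y\in Y$ and $z\in Y_\Phi$.

If $y,z\neq\emptyset$, the part of $y'^\prec$ with second coordinate in $\Phi$ is $y\times z^\prec$. Here $z^\prec\neq\emptyset$, since $(w,A,B)\prec(w,\emptyset,\emptyset)$. By Example \ref{Collapse}, $z^\prec$ is not round, so neither is $y'^\prec$. If $z=\emptyset$ then $y'^\prec=y^\prec\times\{1\}$. Hence $T\mapsto T\times\{1\}$ is a groupoid isomorphism onto $\TT(S')$, and $K_{T\times\{1\}}=\{y\times\{1\}:y\in K_T\}$. So $O_s$ and $N_s$ correspond to $O_{(s,1)}$ and $N_{(s,1)}$. For $\varphi\in\Phi$, we have $O_{(s,\varphi)}=\emptyset$ and $N_{(s,\varphi)}=\TT(S')$.
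\end{proof}

\subsection{Second Countable Groupoids}

The semigroups in Theorem \ref{Range} are large, and many elements represent the same bisection. We now want $S$ to be an actual basis, and a countable one if possible. The obvious way to force completeness is to make $\prec$ decrease diameters, but this does not respect products. Instead we use small sets which remain small under translation.

\begin{thm}\label{Bases}
Every second countable regular \'etale groupoid $G$ has a separative complete \'etale basis $S$ satisfying \eqref{Lifting}. We can take $S$ countable if and only if $G$ is Polish.
\end{thm}

\begin{proof}
The `only if' part follows from Corollary \ref{Duality} and Proposition \ref{Polish}. Let $X$ be the unit space, which is metrisable and clopen in $G$.

\emph{An initial basis.} Consider the open bisections $a_0$ that begin an infinite chain $a_0\lhd a_1\lhd\cdots$. They include the open subsets of $X$, and they are closed under inverses and products by Lemma \ref{Triangle}. They also form a basis. Indeed, given an open bisection $j\ni x$, take open $u_n\ni\rr(x)$ and $v_n\ni\dd(x)$ with $\cl{u_n}\subseteq u_{n+1}\subseteq\rr(j)$ and $\cl{v_n}\subseteq v_{n+1}\subseteq\dd(j)$. Then $a_n=u_njv_n$ is such a chain, by Lemma \ref{Triangle}.

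So there is a countable basis $S_0\supseteq\{\emptyset,X\}$ of open bisections such that
\begin{itemize}
\item $S_0$ is closed under products and inverses,
\item each $a\in S_0$ has some $a^+\in S_0$ with $a\lhd a^+$, and
\item $E_0=\{e\in S_0:e\subseteq X\}$ is closed under finite unions and $e\mapsto X\setminus\cl{e}$.
\end{itemize}
For $a\in S_0$ and $u\subseteq X$, write $a\cdot u=aua^{-1}$.

\emph{Thin sets.} Let $I$ be the countable set of isolated points of $X$. By recursion, choose $L\subseteq I$ so that, for $e\in E_0$, each infinite $e\cap I$ has infinite intersection with both $L$ and $I\setminus L$. Let $\MM$ be the smallest Boolean algebra of subsets of $I$ containing $L$ and closed under $m\mapsto a\cdot m$, for $a\in S_0$. It is countable. It contains each $e\cap I=e\cdot I$, and hence all finite subsets of $I$.

There is $A\subseteq I$ such that every infinite $m\in\MM$ meets $A$ but is not covered by finitely many translates $a\cdot A$. To see this, list all tuples $(m,a_1,\dots,a_n)$ with $m$ infinite. At each step, only finitely many points have been put in $A$ or barred from it. Put an unbarred point of $m$ in $A$. Then pick $x\in m$ outside the translates by $a_1,\dots,a_n$ of the points put in $A$ so far, and bar the points of each $a_i^{-1}\cdot\{x\}$.

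Since $\MM$ is closed under removing finite sets, $m\cap A$ is in fact infinite for each infinite $m\in\MM$. Call a set \emph{thin} if it is covered by finitely many translates of $A$. Thin sets are open, and thin members of $\MM$ are finite.

\emph{The order on units.} For open $u,v\subseteq X$, write $u\ll v$ if there are $m\in\MM$, $e\in E_0$ and thin $J$ with
\[\cl{u}\subseteq v,\qquad u\cap I\subseteq m\subseteq v\qquad\text{and}\qquad\cl{u}\subseteq e\subseteq\cl{v\cup J}.\]
We need five properties of this relation.
\begin{enumerate}
\item[(i)] If $u\subseteq\cl{u_1\cup\dots\cup u_n}$ and $u_i\ll v_i\subseteq v$ for all $i$, then $u\ll v$.
\item[(ii)] If $u\ll v$ and $u'\ll v'$ then $u\cap u'\ll v\cap v'$.
\item[(iii)] If $a\in S_0$ and $u\ll v\subseteq\dd(a)$ then $a\cdot u\ll a\cdot v$.
\item[(iv)] If $\cl{u}\subseteq e\in E_0$ then $u\ll e$.
\item[(v)] If $u\ll v\ll w$ then $u\subseteq e\subseteq\cl{w}\cup Z$, for some $e\in E_0$ and finite $Z\subseteq I$.
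\end{enumerate}
For (i), take unions of the witnesses, noting that an isolated point of $\cl{u_i}$ lies in $u_i$. For (ii), use $m\cap m'$, $e\cap e'$ and $J\cup J'$, noting that two open sets dense in $e\cap e'$ have dense intersection there. For (iii), $\cl{a\cdot u}\subseteq\rr(a^+)$ gives $\cl{a\cdot u}=a\cdot\cl{u}$, so we can translate the witnesses by $a$. For (iv), use $e\cap I$, $e$ and $\emptyset$.

For (v), take $e$ and $J$ from $u\ll v$, and $m$ from $v\ll w$. The points of $Z=(e\cap I)\setminus m\in\MM$ are isolated, so they lie in $v\cup J$. They are not in $v$, as $v\cap I\subseteq m$. Thus $Z$ is thin and hence finite. Now $e\cap J\subseteq w\cup Z$, so $e\subseteq\cl{v\cup(e\cap J)}\subseteq\cl{w}\cup Z$.

\emph{The semigroup.} Let $S_1$ consist of all open subsets of members of $S_0$, and let $S$ be any inverse semigroup with $S_0\subseteq S\subseteq S_1$. Define
\[p\prec q\qquad\Leftrightarrow\qquad p\subseteq q,\quad\rr(p)\ll\rr(q)\quad\text{and}\quad\dd(p)\ll\dd(q).\]
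This preserves inverses, and it is left auxiliary by (i). If $p\prec q\subseteq a\in S_0$ and $p'\prec q'$ then, by (ii) and (iii),
\[\rr(pp')=a\cdot(\dd(p)\cap\rr(p'))\ \ll\ a\cdot(\dd(q)\cap\rr(q'))=\rr(qq').\]
The same holds for sources, so $S$ is an ordered inverse semigroup.

As $p\prec q$ implies $p\lhd q$, \eqref{Containment} holds. By (iv), $p\lhd a\in S_0$ implies $p\prec a$. This gives \eqref{Points}. It also shows that $p\prec S$ for all $p\in S$, which gives \eqref{Lifting}. If $[p]\subseteq\langle q\rangle$ then $p\subseteq\cl{p_1\cup\dots\cup p_n}$ for some $p_i\prec q$, by compactness and Lemma \ref{Dense}. Then $p\prec q$ by (i), so $S$ is separative.

\emph{Completeness of $S_1$.} Take $S=S_1$ for now. It suffices to show that every $T\in\TT(S)$ contains a neighbourhood base of some point. We may assume $T$ is a unit. Indeed, say $\dd(T)$ contains a base $\mathcal{B}\subseteq E_0$ at $z\in X$, and take $s'\prec s$ in $T$. Then $z\in\cl{\dd(s')}\subseteq\dd(s)$, and $s\mathcal{B}\subseteq T$ is a base at the point of $s$ with source $z$.

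So let $T$ be a unit. Put $\FF=\{u\in T:u\subseteq X\}$ and $\FF_0=\FF\cap E_0$. Both contain $X$ and are closed under finite intersections, as $T$ is a coset. From \eqref{Prime}, and from (v) and roundness, we get the following.
\begin{enumerate}
\item[(a)] If $u_0\ll v_0$ and $u_1\ll v_1$, all four sets are in $S$, and $u_0\cup u_1\in\FF$, then $v_0\in\FF$ or $v_1\in\FF$.
\item[(b)] Each $w\in\FF$ has some $e\in\FF_0$ such that $e\setminus w$ is a finite subset of $I$.
\end{enumerate}

Say $\FF$ has a cluster point $z$, and $z\in e\in E_0$. Choose $e_1,e_2,e_3\in E_0$ with $z\in e_3\lhd e_2\lhd e_1\lhd e$. By (iv), $e_1\ll e$ and $X\setminus\cl{e_2}\ll X\setminus\cl{e_3}$. As $X\setminus\cl{e_3}\notin\FF$, (a) gives $e\in\FF$. So $\FF_0$ contains a base at $z$, as required. We therefore assume that $\FF$ has no cluster point and seek a contradiction. In particular, all members of $\FF$ are infinite.

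\emph{Case 1: some member of $\FF$ lies in $I$.} By roundness and (b), some $e\in\FF_0$ is contained in $I$ and closed in $X$. So all subsets of $e$ are clopen. Put
\[u_0=e\cap L,\qquad u_1=e\setminus L\qquad\text{and}\qquad v_i=u_i\cup(e\setminus A).\]
Then $u_i\ll v_i$, with witnesses $u_i$, $e$ and $A$. By (a), some $v_i$ is in $\FF$. By (b), there is $e'\subseteq e$ in $\FF_0$ such that $e'\setminus v_i=e'\cap u_{1-i}\cap A$ is finite. But $e'\cap u_{1-i}\in\MM$ is infinite by the choice of $L$, which contradicts the choice of $A$.

\emph{Case 2: every member of $\FF$ meets $X\setminus I$.} The \emph{traces} $e\setminus I$, for $e\in\FF_0$, form a countable filter base. By (b), each member of $\FF$ contains a trace, so this filter base has no cluster point. Choose distinct points along a decreasing coinitial sequence of traces, and split them into even and odd terms. This yields disjoint closed discrete sets $B_0,B_1\subseteq X\setminus I$, each meeting every trace.

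As $B_i$ is discrete and has no points isolated in $X$, the open set $v_i=X\setminus B_i$ is dense. By normality, there are open $u_0,u_1$ covering $X$ with $\cl{u_i}\subseteq v_i$. Then $u_i\ll v_i$, with witnesses $I$, $X$ and $\emptyset$. By (a), some $v_i$ is in $\FF$ and thus contains a trace, a contradiction.

\emph{The Polish case.} Outside $S_0$, the argument only required $S$ to contain the sets $u_i$ and $v_i$ from the two cases. Case 1 involves countably many of these, as they depend only on $e$. So it suffices to find countably many pairs $(B_0,B_1)$ that serve all $T$ in Case 2.

Fix a complete metric on $X$. For each $n\geq1$, list those sets $e\setminus I$, for $e\in E_0$, that cannot be covered by finitely many open balls of radius $1/n$. Recursively choose two points from each, one for $B^n_0$ and one for $B^n_1$, keeping all the chosen points at distance at least $1/n$. These two sets are disjoint, closed and discrete. If every $n$ had an unlisted trace, an ultrafilter containing the traces would be Cauchy, and its limit would be a cluster point. So, for some $n$, both $B^n_0$ and $B^n_1$ meet every trace. We can thus let $S$ be generated by $S_0$ and countably many sets $u_i$ and $v_i$.
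\end{proof}

\begin{cor}
A regular topological groupoid is the tight groupoid of a countable ordered inverse semigroup if and only if it is Polish and \'etale.\qed
\end{cor}

\subsection{Larger Groupoids}

One might hope to combine the last two theorems and give every regular \'etale groupoid a complete \'etale basis. This already fails for spaces.

\begin{xpl}\label{Sigma}
Let $\Sigma\subseteq2^{\omega_1}$ consist of the points with countable support. It is normal \cite{Corson} and $\beta\Sigma=2^{\omega_1}$ \cite{Glicksberg}, so disjoint closed subsets of $\Sigma$ have disjoint closures in $2^{\omega_1}$. Suppose $\Sigma$ has a complete basis.

List the finite subsets of $\omega_1$ as $(a_\alpha)_{\alpha<\omega_1}$. We define $z\in2^{\omega_1}$, countably many coordinates at a time. At stage $\alpha$, extend the part defined so far to some $x\in\Sigma$ having a $1$ at a new coordinate. Take $p''_\alpha\prec p'_\alpha\prec p_\alpha$ in $T_x$ such that all points of $p_\alpha$ agree with $x$ on $a_\alpha$. Make $z$ agree with $x$ on $a_\alpha$, on the new coordinate, and on finitely many further coordinates that force a point of $\Sigma$ into $p''_\alpha$.

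Let $\UU$ be an open ultrafilter on $\Sigma$ containing the traces of the open neighbourhoods of $z$. It does not converge, as $z\notin\Sigma$. It contains each $p''_\alpha$, so each $p'_\alpha$ is in $y_\UU^\prec$. If $p\in\UU$ and $p\prec q$ then $z$ is in the closure of $p$, and so is not in the closure of $\Sigma\setminus q$. Hence $p'_\alpha\prec p_\alpha\subseteq q$ for some $\alpha$. Thus $y_\UU^\prec$ is non-empty and round, contradicting \eqref{Complete}.
\end{xpl}

Under the continuum hypothesis, even pseudobases do not suffice.

\begin{xpl}
By \cite{HJ}, CH yields a hereditarily separable, countably compact, non-compact Hausdorff group $X$. Passing to a dense countably compact subgroup, we may assume $X=\{x_\alpha:\alpha<\omega_1\}$, so $X$ has only $\aleph_1$ open sets. No point is $G_\delta$, as otherwise $X$ would be first countable, hence metrisable and compact. Suppose $\{q_\alpha:\alpha<\omega_1\}$ is a complete pseudobasis of the space $X$.

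We recursively choose open sets $V^n_\alpha\supseteq\cl{V^{n+1}_\alpha}$, for $n<\omega$. At stage $\alpha$, the $G_\delta$ set $Z_\alpha=\bigcap_{\beta<\alpha}\bigcap_nV^n_\beta$ is non-empty, by countable compactness. Pick $x\in Z_\alpha\setminus\{x_\alpha\}$, with $x\in q_\alpha$ if $q_\alpha$ meets $Z_\alpha$. Let the $V^n_\alpha$ be neighbourhoods of $x$ with $x_\alpha\notin\cl{V^0_\alpha}$. If $x\in q_\alpha$, also arrange $V^0_\alpha\subseteq p'_\alpha\prec p_\alpha\prec q_\alpha$.

An open ultrafilter $\UU$ containing all $V^n_\alpha$ has no limit, and $q_0\in y_\UU^\prec$. If $p\in\UU$ and $p\prec q_\alpha$ then $\cl{p}$ meets $Z_\alpha$, by countable compactness. So $p_\alpha$ is defined and lies in $y_\UU^\prec$. Thus $y_\UU^\prec$ is round, again contradicting \eqref{Complete}.
\end{xpl}

We do not know if a regular space with no complete pseudobasis exists in ZFC.

\end{document}
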